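\documentclass[12pt,a4paper]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{corollary}{Corollary}
\newtheorem{conjecture}{Conjecture}
\newtheorem{problem}{Problem}

\newcommand{\set}[1]{\left\{#1\right\}}
\newcommand{\chiss}[1]{\chi_{\mathrm{ss}}'(#1)}
\newcommand{\wcol}{\operatorname{wcol}}
\newenvironment{proofclaim}{\noindent\emph{Proof.} }{\hfill$\blacklozenge$\par\medskip}

\begin{document}

\title{\bf Semistrong Edge-Coloring of Planar\\ and Other Sparse Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In a \emph{semistrong edge-coloring}, every color class is a matching whose edges are all pendant in the subgraph induced by its vertices. Lu\v{z}ar, Mockov\v{c}iakov\'{a}, and Sot\'{a}k conjectured that planar graphs of maximum degree $\Delta$ have such colorings with $2\Delta+C$ colors, for a constant $C$. We prove this bound, and we determine the number of colors needed, up to an additive constant, in every proper minor-closed class and, more generally, in every subgraph-closed class of bounded expansion. The answer is $k\Delta+O(1)$, where $k$ is the largest integer such that the class contains $K_{k,n}$ for all $n$. In particular, it is $2\Delta+O(1)$ on every fixed surface and $(t-2)\Delta+O(1)$ for $K_t$-minor-free graphs. We also prove that the same formula holds asymptotically in every subgraph-closed class of bounded degeneracy, where a constant error term is in general impossible.
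\end{abstract}

\section{Introduction}

All graphs in this paper are finite and simple. A matching $M$ of a graph $G$ is \emph{induced} if both ends of each of its edges have degree one in $G[V(M)]$, and it is \emph{semistrong} if at least one end of each of its edges does. The \emph{strong chromatic index} $\chi_s'(G)$ and the \emph{semistrong chromatic index} $\chiss{G}$ are the least numbers of induced and of semistrong matchings, respectively, that partition $E(G)$.

Semistrong edge-colorings were introduced by Gy\'{a}rf\'{a}s and Hubenko~\cite{GH}. Lu\v{z}ar, Mockov\v{c}iakov\'{a}, and Sot\'{a}k~\cite{LMS} proved that $\chiss{G}\le\Delta(G)^2$. Lin and Lin~\cite{LL1} showed that, for $\Delta\ge3$, the only connected graph attaining this bound is $K_{\Delta,\Delta}$. Complete bipartite graphs are the basic obstruction: no two of their edges form a semistrong matching, and so
\begin{equation}\label{eq:bip}
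\chiss{K_{k,\Delta}}=k\Delta .
\end{equation}

For graphs of bounded degeneracy, both indices are linear in the maximum degree, and the question is to find the coefficient. For trees, a construction of He and Lin~\cite{HL} gives a semistrong edge-coloring with $\Delta+1$ colors (see~\cite{LMS}). For planar graphs, Faudree et al.~\cite{FGST} proved that $\chi_s'\le4\Delta+4$ and that $4\Delta-4$ colors can be necessary. It was conjectured in~\cite{LMS} that the semistrong relaxation halves the coefficient.

\begin{conjecture}[Lu\v{z}ar, Mockov\v{c}iakov\'{a} \& Sot\'{a}k~\cite{LMS}]\label{conj:planar}
For some constant $C$, all planar graphs $G$ satisfy $\chiss{G}\le2\Delta(G)+C$.
\end{conjecture}

Lin and Lin~\cite{LL2} obtained the bound $2\Delta+4$ for graphs of maximum average degree less than $14/5$, and hence for planar graphs of girth at least $7$. We know of no earlier bound with a coefficient below $4$ for all planar graphs.

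More is known about the weaker notion of a \emph{B-coloring}~\cite{GS}, that is, a proper edge-coloring in which every $4$-cycle has four colors. Hu, Kong, and Xue~\cite{HKX} proved that planar graphs have B-colorings with $2\Delta+4$ colors. Hu, Kong, and Wang~\cite{HKW} proved that $d\Delta$ colors suffice for $d$-degenerate graphs.

We show that, up to lower-order terms, the graphs in~\eqref{eq:bip} are the worst case in every subgraph-closed class of bounded degeneracy. Our main result uses the weak $3$-coloring number $\wcol_3$, defined in Section~\ref{sec:prel}. This parameter is bounded on every class of bounded expansion~\cite{Zhu}, and in particular on every class that excludes a minor or a topological minor (see~\cite{NO}).

\begin{theorem}\label{thm:main}
For all positive integers $k$, $s$, and $w$, there is a constant $C$ such that every graph $G$ with $\wcol_3(G)\le w$ and with no subgraph $K_{k+1,s}$ satisfies
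$$
\chiss{G}\le k\Delta(G)+C .
$$
\end{theorem}

Planar graphs contain no $K_{3,3}$ and have $\wcol_3\le70$~\cite{HOQRS}, so Conjecture~\ref{conj:planar} follows. The authors of~\cite{LMS} also expected the constant to be small. Ours is explicit but large, and the best constant remains unknown.

Let $\mathcal G$ be a subgraph-closed class of bounded degeneracy and unbounded maximum degree. Such a class contains all stars but not all complete bipartite graphs. Hence there is a largest integer $k=k(\mathcal G)\ge1$ such that $K_{k,n}\in\mathcal G$ for all $n$, and for some $s$ no member of $\mathcal G$ contains $K_{k+1,s}$. Write $\chiss{\mathcal G,\Delta}$ for the largest semistrong chromatic index of a member of $\mathcal G$ with maximum degree at most $\Delta$. Theorem~\ref{thm:main} and~\eqref{eq:bip} give the following.

\begin{corollary}\label{cor:class}
If $\mathcal G$ is a subgraph-closed class of bounded expansion and unbounded maximum degree, then
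$$
\chiss{\mathcal G,\Delta}=k(\mathcal G)\,\Delta+O(1).
$$
In particular, $\chiss{\mathcal G,\Delta}$ equals
\begin{itemize}
\item[$(A)$] $2\Delta+O(1)$ for planar graphs, and for graphs embeddable in any fixed surface;
\item[$(B)$] $(t-2)\Delta+O(1)$ for $K_t$-minor-free graphs, for every fixed $t\ge3$;
\item[$(C)$] $\Delta+O(1)$ for outerplanar graphs, and for planar graphs without $4$-cycles.
\end{itemize}
\end{corollary}

For $(A)$, note that $K_{2,n}$ is planar, while the genus of $K_{3,n}$ tends to infinity. For $(B)$, note that $K_{t-1,t-1}$ has a $K_t$ minor and $K_{t-2,n}$ has none. The graphs in $(C)$ contain no $K_{2,3}$.

Our second result shows that the coefficient stays the same under a much weaker sparsity assumption.

\begin{theorem}\label{thm:deg}
For all positive integers $k,s$ and every $\varepsilon>0$, there are $\delta>0$ and $\Delta_0$ with the following property. If $G$ has maximum degree $\Delta\ge\Delta_0$, degeneracy at most $\delta\ln\Delta$, and no subgraph $K_{k+1,s}$, then
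$$
\chiss{G}\le(k+\varepsilon)\Delta .
$$
\end{theorem}

\begin{corollary}\label{cor:deg}
If $\mathcal G$ is a subgraph-closed class of bounded degeneracy and unbounded maximum degree, then $\chiss{\mathcal G,\Delta}=(k(\mathcal G)+o(1))\Delta$. For the class of all $d$-degenerate graphs, this is $(d+o(1))\Delta$.
\end{corollary}

Every semistrong edge-coloring is a B-coloring, and a B-coloring of $K_{k,\Delta}$ also needs $k\Delta$ colors. Thus both corollaries hold for B-colorings too.

Finally, we show that $\wcol_3$ cannot be replaced by degeneracy in Theorem~\ref{thm:main}, and that $\ln\Delta$ is the right order of magnitude in Theorem~\ref{thm:deg}.

\begin{theorem}\label{thm:lower}~
\begin{itemize}
\item[$(A)$] There are $3$-degenerate graphs $G$ without $4$-cycles and with arbitrarily large maximum degree $\Delta$ such that $\chiss{G}\ge\Delta+\frac13\Delta^{1/4}$.
\item[$(B)$] For every $\lambda\ge1$, there are graphs $G$ without $4$-cycles, with arbitrarily large maximum degree $\Delta$ and degeneracy at most $80\lambda\ln\Delta$, such that $\chiss{G}\ge\lambda\Delta$.
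\end{itemize}
\end{theorem}

Both upper bounds build on an idea of Luo, Yu, and Zhou~\cite{LYZ}, from their asymptotic proof of the Brualdi--Quinn conjecture on strong edge-colorings of bipartite graphs. They order one side of the graph, let each vertex on the other side keep the edge to its first neighbor, and color the kept edges greedily. We apply this rule to groups of at most $k$ neighbors of a vertex, and we balance the orders by the rounding method of Beck and Fiala~\cite{BF}. The main additional work is to remove the conflicts this rule does not see without increasing the coefficient of $\Delta$.

Section~\ref{sec:prel} sets up the tools. Theorems~\ref{thm:main}, \ref{thm:deg}, and~\ref{thm:lower} are proved in Sections~\ref{sec:main}, \ref{sec:deg}, and~\ref{sec:lower}, and Section~\ref{sec:con} lists open problems.

\section{Preliminaries}\label{sec:prel}

We write $[n]=\set{1,\dots,n}$. We use Hall's theorem, the Chernoff bounds, and the symmetric Lov\'{a}sz Local Lemma (see~\cite{AS}). The last one states that finitely many events can be avoided simultaneously if each has probability at most $p$, each is mutually independent of all but at most $D$ of the others, and $\mathrm{e}p(D+1)\le1$.

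Let $G$ be a graph of maximum degree $\Delta$ with a linear order $<$ on its vertices. Whenever an edge to be colored is written as $ab$, we assume that $a<b$. We call $a$ its \emph{tail} and $b$ its \emph{head}. We also say that $a$ is a \emph{parent} of $b$ and that $b$ is a \emph{child} of $a$. The set of parents of $b$ is denoted by $P(b)$. Thus $G$ is $d$-degenerate if and only if it has an order with $|P(b)|\le d$ for all $b$.

Let $W(v)$ be the set of vertices $u$ for which there is a path of length at most $3$ from $v$ to $u$ whose smallest vertex is $u$. In particular, $\set{v}\cup P(v)\subseteq W(v)$. The \emph{weak $3$-coloring number} $\wcol_3(G)$, introduced by Kierstead and Yang~\cite{KY}, is the minimum of $\max_v|W(v)|$ over all orders.

In our colorings, the head of each edge will be an end of degree one. Suppose that a set $M$ of edges satisfies the following condition:
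\begin{equation}\label{eq:goal}
\text{for all distinct } ab,\,a'b'\in M,\text{ the vertex $b$ is adjacent to neither $a'$ nor $b'$.}
\end{equation}
If two edges $ab$ and $a'b'$ had a common end, then $b$ would be adjacent to $a'$ or $b'$. So $M$ is a matching, and it is clearly semistrong.

We will leave a few edges at each tail uncolored, and give them new colors by the next lemma.

\begin{lemma}\label{lem:left}
Suppose that every vertex has at most $d$ parents and is the tail of at most $t$ edges of a set $R\subseteq E(G)$. Then $R$ can be partitioned into at most $2(t+d)(4d+1)$ induced matchings of $G$.
\end{lemma}

\begin{proof}
Every vertex meets at most $t+d$ edges of $R$, so $R$ splits greedily into at most $2(t+d)$ matchings. Let $M$ be one of them, and call two of its edges adjacent if an edge of $G$ joins them. For every $M'\subseteq M$, the set $V(M')$ spans at most $2d|M'|$ edges of $G$. Hence the resulting graph on $M$ is $4d$-degenerate, and so it is $(4d+1)$-colorable.
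\end{proof}

A \emph{$k$-grouping} specifies, for each vertex $b$, a family of disjoint subsets of $P(b)$, each of size at most $k$. These subsets are the \emph{groups} of $b$. An edge $e=ab$ is \emph{grouped} if $a$ lies in a group of $b$, and then $X(e)$ denotes that group. A linear order $\prec$ of $V(G)$, possibly different from $<$, \emph{favors} a grouped edge $e$ if the tail of $e$ is the $\prec$-first vertex of $X(e)$. Tails, heads, parents, and children always refer to the fixed order $<$.

\begin{lemma}\label{lem:bal}
Fix a $k$-grouping, a real number $\kappa>0$, and linear orders $\prec_1,\dots,\prec_N$ such that every grouped edge is favored by at least $N/\kappa$ of them. Then the grouped edges can be partitioned into sets $E_1,\dots,E_N$ so that, for all $j\in[N]$ and $a\in V(G)$, the order $\prec_j$ favors every edge of $E_j$, and the set
$$
E_j(a)=\set{e\in E_j: a\in X(e)}
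$$
has at most $\kappa\Delta/N+2k$ elements.
\end{lemma}

\begin{proof}
Let $J(e)$ be the set of indices of the orders that favor $e$. Start with $x_{e,j}=1/|J(e)|$ for $j\in J(e)$, and $x_{e,j}=0$ otherwise, so that $\sum_jx_{e,j}=1$. The \emph{load} of a pair $(a,j)$ is the sum of $x_{e,j}$ over the grouped edges $e$ with $a\in X(e)$. Each child of $a$ has at most one group containing $a$, and that group has just one $\prec_j$-first vertex. So each load has at most $\Delta$ nonzero terms and is initially at most $\kappa\Delta/N$.

Call a variable \emph{floating} if it lies strictly between $0$ and $1$, and suppose that there are $f>0$ floating variables. An edge with a floating variable has at least two, so there are at most $f/2$ such edges. Each variable occurs in at most $k$ loads, so fewer than $f/2$ loads contain more than $2k$ floating variables. Hence there is a nonzero change of the floating variables that preserves these loads and all the sums $\sum_jx_{e,j}$. Move in this direction until some floating variable reaches $0$ or $1$, and repeat.

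When no floating variable remains, put $e$ into the set $E_j$ with $x_{e,j}=1$; then $j\in J(e)$. A load does not change while it contains more than $2k$ floating variables, and afterwards it increases by at most $2k$ in total.
\end{proof}

Given such a partition, we color edges of $E_1,\dots,E_N$ from pairwise disjoint palettes according to the following rule, which is that of~\cite{LYZ} in our setting.
\begin{itemize}
\item[$(\ast)$] The edges of $E_j$ are treated in the $\prec_j$-order of their tails. An edge with tail $a$ either stays uncolored or receives a color of the $j$-th palette that does not yet appear on $E_j(a)$.
\end{itemize}

\begin{lemma}\label{lem:rule}
If distinct edges $e$ and $f$ receive the same color under $(\ast)$, then the tail of $f$ is not in $X(e)$. In particular, edges with a common tail receive distinct colors.
\end{lemma}

\begin{proof}
Both edges belong to the same set $E_j$. Let $a$ and $a'$ be the tails of $e$ and $f$, and suppose that $a'\in X(e)$. If $a=a'$, then both edges lie in $E_j(a)$, and the one colored second violates $(\ast)$. Otherwise $a\prec_ja'$, because $\prec_j$ favors $e$. Then $e\in E_j(a')$ is colored before $f$, which again violates $(\ast)$.
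\end{proof}

Rule $(\ast)$ leaves us free to permute the colors on the edges of $E_j$ with a given tail at the time they are colored. The last lemma of this section chooses the permutation. We regard $S\times L$ as an array with rows indexed by $S$ and columns indexed by $L$. It is important that the number of sets $F_x$ is not restricted.

\begin{lemma}\label{lem:perm}
Let $|S|=|L|=n\ge1$, and let $(S_x)$ be a finite family of subsets of $S$ such that each element of $S$ lies in at most $w$ of them. For each $x$, let $F_x=F_x'\cup F_x''\subseteq S_x\times L$, where $F_x'$ has at most $w$ cells in each row and $F_x''$ has at most $w$ cells in each column. Then there is a bijection $\pi\colon S\to L$ such that, for every $x$, at most $8w^2$ of the cells $(b,\pi(b))$ lie in $F_x$.
\end{lemma}

\begin{proof}
A row is \emph{$x$-crowded} if it contains more than $n/(2w)$ cells of $F_x$. A column is \emph{$x$-crowded} if it contains more than $|S_x|/(2w)$ cells of $F_x$. For each $x$, forbid the cells of $F_x$ that lie neither in an $x$-crowded row nor in an $x$-crowded column.

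Each row has at most $w\cdot n/(2w)=n/2$ forbidden cells, and each column has at most $\sum_x|S_x|/(2w)\le n/2$. The other cells thus form a bipartite graph with parts of size $n$ and minimum degree at least $n/2$. By Hall's theorem, it has a perfect matching, which we take as $\pi$.

Fix $x$. If $|S_x|\le4w^2$, there is nothing to prove, so assume that $|S_x|>4w^2$. Since $|F_x|\le2wn$, at most $4w^2$ rows are $x$-crowded. An $x$-crowded column contains more than
$$
\frac{|S_x|}{2w}-w\ge\frac{|S_x|}{4w}
$$
cells of $F_x'$. Since $|F_x'|\le w|S_x|$, at most $4w^2$ columns are $x$-crowded. Every cell of $F_x$ used by $\pi$ lies in one of these rows or columns, and the bound follows.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

We first color the grouped edges of a suitable grouping with $k\Delta+O(1)$ colors. We then show that all conflicts disappear after uncoloring a bounded number of edges at each tail.

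\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\Delta=\Delta(G)$, and fix an order $<$ with $|W(v)|\le w$ for all $v$. Every vertex has at most $w$ parents. Moreover,
\begin{equation}\label{eq:co}
\text{if $u<v$ have a common child, then $u\in W(v)$.}
\end{equation}
Give each vertex $b$ a single group, consisting of its $k$ smallest parents, or of all its parents if it has fewer than $k$. Let $D(x)$ be the set of children $b$ of $x$ such that the edge $xb$ is not grouped.

\begin{claim}\label{cl:D}
For every vertex $x$, we have $|D(x)|\le sw^k$.
\end{claim}

\begin{proofclaim}
If $b\in D(x)$, then the group of $b$ consists of $k$ vertices smaller than $x$. They lie in $W(x)$ by~\eqref{eq:co}, so there are at most $w^k$ possibilities for the group. Together with $x$, each possibility forms a set of $k+1$ vertices, and such a set has fewer than $s$ common neighbors.
\end{proofclaim}

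Going through the vertices in the order $<$, choose a label $\varphi(v)\in[w]$ that differs from the labels on $W(v)\setminus\set{v}$. By~\eqref{eq:co}, the vertices of any group have distinct labels. Let $N=w!$. Each of the $N$ orders of $[w]$ gives an order of $V(G)$, in which vertices are compared by their labels and ties are broken by $<$. A grouped edge $e$ is favored by exactly $N/|X(e)|\ge N/k$ of these orders.

Apply Lemma~\ref{lem:bal} with $\kappa=k$ to obtain $E_1,\dots,E_N$. Every set $E_j(a)$ has at most
$$
m=\lfloor k\Delta/N\rfloor+2k
$$
elements. We take $N$ disjoint palettes of $m$ colors each, so there are at most $k\Delta+2kN$ colors in total.

Call two grouped edges $ab$ and $a'b'$ \emph{linked} if $a\ne a'$, the heads $b$ and $b'$ are adjacent, and both tails are smaller than both heads. Considering the path $a,b,b',a'$, we see that in this case
\begin{equation}\label{eq:link}
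a'\in W(b),\qquad a\in W(b'),\qquad \min\set{a,a'}\in W(\max\set{a,a'}).
\end{equation}

\begin{claim}\label{cl:link}
All grouped edges can be colored according to $(\ast)$ so that, for any two distinct vertices $a$ and $x$, there are at most $8w^2N$ monochromatic pairs of linked edges with tails $a$ and $x$.
\end{claim}

\begin{proofclaim}
Fix $j$, and suppose that we are about to color the edges of $E_j$ with tail $a$. Let $S$ be the set of their heads, and assume that $n=|S|\ge1$. These $n$ edges belong to $E_j(a)$, so at most $m-n$ colors already appear on $E_j(a)$. Choose a set $L$ of $n$ other colors from the $j$-th palette.

For each vertex $x\ne a$, let $S_x=\set{b\in S:x\in W(b)}$. Each $b\in S$ lies in at most $w$ of these sets. Let $F_x$ consist of the cells $(b,c)\in S\times L$ such that $ab$ is linked to an edge $xb'$ that already has color $c$. By~\eqref{eq:link}, we have $F_x\subseteq S_x\times L$. Put such a cell into $F_x'$ if $b'<b$, and into $F_x''$ if $b<b'$.

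In the first case, $b'$ is one of the at most $w$ parents of $b$, and it determines $c$. So $F_x'$ has at most $w$ cells in each row. In the second case, $c$ determines $b'$ by Lemma~\ref{lem:rule}, and $b$ is a parent of $b'$. So $F_x''$ has at most $w$ cells in each column.

Take the bijection $\pi$ from Lemma~\ref{lem:perm} and color each edge $ab$, $b\in S$, with $\pi(b)$. This obeys $(\ast)$. For each $x$, it creates at most $8w^2$ monochromatic linked pairs with tails $a$ and $x$. All such pairs in $E_j$ are created in one step, namely when the $\prec_j$-later of $a$ and $x$ is treated. Summing over $j$ proves the claim.
\end{proofclaim}

Fix this coloring, and put $Z(x)=W(x)\cup D(x)$. By Claim~\ref{cl:D}, we have $|Z(x)|\le2sw^k$. We define a set $R$ of edges. An edge $f$ with tail $x$ belongs to $R$ if at least one of the following holds:
\begin{itemize}
\item[$(i)$] $f$ is not grouped;
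\item[$(ii)$] $f$ has the same color as another edge whose head is in $Z(x)$;
\item[$(iii)$] $f$ is linked to an edge of the same color whose tail is smaller than $x$.
\end{itemize}

Consider the edges with a given tail $x$. At most $sw^k$ of them satisfy $(i)$. The colored ones have distinct colors, and at most $w|Z(x)|$ edges have their head in $Z(x)$, so at most $2sw^{k+1}$ satisfy $(ii)$. In $(iii)$, the smaller tail lies in $W(x)$ by~\eqref{eq:link}, so Claim~\ref{cl:link} gives at most $8w^3N$ such edges. Altogether, each vertex is the tail of at most
$$
t=3sw^{k+1}+8w^3N
$$
edges of $R$.

\begin{claim}\label{cl:valid}
After the edges of $R$ are uncolored, every color class satisfies~\eqref{eq:goal}.
\end{claim}

\begin{proofclaim}
Let $e=ab$ and $f=a'b'$ be distinct edges outside $R$ with the same color. By $(ii)$, we have $b\notin Z(a')$ and $b'\notin Z(a)$.

Suppose that $b$ is adjacent to $a'$. Since $b\notin W(a')$, the vertex $b$ is a child of $a'$. Since $b\notin D(a')$, the vertex $a'$ lies in the only group of $b$, which is $X(e)$. This contradicts Lemma~\ref{lem:rule}. So $b$ is not adjacent to $a'$, and in particular $a\ne a'$.

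Suppose now that $b$ is adjacent to $b'$. By symmetry, we may assume that $b<b'$. If $a'=b$, then $b\in W(a')$. If $a'>b$, then the path $a',b',b$ shows again that $b\in W(a')$. Both contradict $b\notin Z(a')$, so $a'<b$. But then $e$ and $f$ are linked, and the one with the larger tail lies in $R$ by $(iii)$, a contradiction.
\end{proofclaim}

We color $R$ with new colors by Lemma~\ref{lem:left}, and obtain
\begin{equation}\label{eq:const}
\chiss{G}\le k\Delta+2kN+2(t+w)(4w+1).
\end{equation}
Since $N$ and $t$ depend only on $k$, $s$, and $w$, the theorem follows.
\end{proof}

\section{Proof of Theorem~\ref{thm:deg}}\label{sec:deg}

When only the degeneracy is bounded, Claim~\ref{cl:D} fails, and one group per vertex is not enough. We therefore split the parents of a vertex into several groups, so that parents in different groups have few common children. Conflicts between groups are then avoided by keeping a small random set of colors away from each vertex.

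\begin{proof}[Proof of Theorem~\ref{thm:deg}]
We may assume that $\varepsilon\le1$. Set
$$
\gamma=\frac1{2k^2},\qquad \eta=\frac{\varepsilon}{24k},\qquad \delta=\frac{\gamma}{8\ln(1/\eta)},\qquad \kappa=k+\frac\varepsilon4 .
$$
Throughout, $\Delta$ is large in terms of $k$, $s$, and $\varepsilon$. Let
$$
d=\lfloor\delta\ln\Delta\rfloor,\quad \tau=\Delta^{1-\gamma},\quad \ell=\lceil\Delta^{1-\gamma/4}\rceil,\quad N=\lceil\ln^2\Delta\rceil,\quad m=\Big\lfloor\frac{(k+\varepsilon/2)\Delta}{N}\Big\rfloor .
$$
Note that $\eta^d\ge\Delta^{-\gamma/8}$. Fix an order $<$ in which every vertex has at most $d$ parents.

Let $H$ be the graph on $V(G)$ in which two vertices are adjacent if they have at least $\tau$ common children. Its maximum degree is at most $d\Delta/\tau=d\Delta^\gamma$. Let $\Gamma(a)$ be the set of vertices at distance at most $k$ from $a$ in $H$, including $a$. It has at most $g=(2d\Delta^\gamma)^k$ elements. The groups of a vertex $b$ are the vertex sets of those components of $H[P(b)]$ that have at most $k$ vertices. Thus $X(ab)\subseteq\Gamma(a)$ for every grouped edge $ab$.

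\begin{claim}\label{cl:ungr}
Every vertex is the tail of at most $sg^k=s(2d)^{k^2}\sqrt\Delta$ edges that are not grouped.
\end{claim}

\begin{proofclaim}
If $ab$ is not grouped, then the component of $a$ in $H[P(b)]$ has a connected subgraph on $k+1$ vertices containing $a$. So $b$ is adjacent to $a$ and to $k$ other vertices of $\Gamma(a)$. There are at most $g^k$ choices for these vertices, and each choice leaves fewer than $s$ possibilities for $b$.
\end{proofclaim}

The orders are now chosen at random, as in~\cite{LYZ}.

\begin{claim}\label{cl:orders}
There are $N$ linear orders of $V(G)$ such that every grouped edge is favored by at least $N/\kappa$ of them.
\end{claim}

\begin{proofclaim}
Generate each order by giving the vertices independent uniform labels from $[0,1]$. The number of orders favoring $e$ is binomial with mean $N/|X(e)|\ge N/k$. By the Chernoff bound, it is below $N/\kappa$ with probability $\exp(-\Omega(\ln^2\Delta))$. This event depends only on the labels of $X(e)$, and $X(e)$ meets $X(f)$ for at most $k^2\Delta$ grouped edges $f$. The Local Lemma applies.
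\end{proofclaim}

Let $E_1,\dots,E_N$ be the partition given by Lemma~\ref{lem:bal}, and take $N$ disjoint palettes of $m$ colors each. We will assign to each vertex $v$ a set $Q(v)$ of colors that may not appear on any edge at $v$. A color $c$ is \emph{suitable} for a grouped edge $e=ab$ if
$$
c\notin Q(b)\qquad\text{and}\qquad c\in Q(p)\ \text{ for all } p\in P(b)\setminus X(e).
$$

\begin{claim}\label{cl:Q}
The sets $Q(v)$ can be chosen so that the following hold for every vertex $a$.
\begin{itemize}
\item[$(i)$] The set $Q(a)$ contains at most $2\eta m$ colors of each palette.
\item[$(ii)$] Given any $\ell$ grouped edges with tail $a$ and any $\ell$ colors, one of the colors is suitable for one of the edges.
\end{itemize}
\end{claim}

\begin{proofclaim}
Put each color into each set $Q(v)$ independently with probability $\eta$, and fix $a$. By the Chernoff bound, $(i)$ fails with probability at most $N\exp(-\eta m/3)$.

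For a grouped edge $e=ab$, let $Y(e)=\set{b}\cup(P(b)\setminus X(e))$. Since $a\in X(e)$, we have $|Y(e)|\le d$. Whether a color is suitable for $e$ depends only on its membership in the sets $Q(y)$, $y\in Y(e)$, and it is suitable with probability
$$
(1-\eta)\eta^{|Y(e)|-1}\ge\eta^d\ge\Delta^{-\gamma/8}.
$$
A vertex of $P(b)\setminus X(e)$ is not adjacent to $a$ in $H$. Hence every vertex lies in $Y(e)$ for at most $\tau+1$ grouped edges $e$ with tail $a$. From any $\ell$ such edges we can therefore greedily select
$$
r=\lceil\Delta^{\gamma/2}\rceil\le\frac{\ell}{d(\tau+1)}
$$
edges whose sets $Y(e)$ are pairwise disjoint. For such $r$ edges and any $\ell$ colors, the $r\ell$ suitability events are independent. Taking a union bound over the $r$ edges and the set of colors, we find that $(ii)$ fails with probability at most
$$
\Delta^r\,2^{Nm}\exp\big(-r\ell\Delta^{-\gamma/8}\big)\le\exp\big(O(\Delta)-\Delta^{1+\gamma/8}\big).
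$$

Both properties depend only on the sets $Q(v)$ with $v$ at distance at most $2$ from $a$ in $G$. So their failure at $a$ is mutually independent of their failures at all but $O(\Delta^4)$ other vertices, and the Local Lemma applies.
\end{proofclaim}

We now color according to $(\ast)$, with the further requirement that an edge $ab$ receives a color that is suitable for it and is not in $Q(a)$. At any time while we treat the edges of $E_j$ with tail $a$, the number of colors of the $j$-th palette that are neither in $Q(a)$ nor on $E_j(a)$ is at least
$$
(1-2\eta)m-\frac{\kappa\Delta}{N}-2k\ge\frac{\varepsilon\Delta}{8N}-2k-1\ge\ell .
$$
By Claim~\ref{cl:Q}$(ii)$, we can continue until fewer than $\ell$ of these edges are uncolored. In the resulting partial coloring, no color of $Q(v)$ appears on an edge at $v$, for any vertex $v$.

Put $Z(x)=P(x)\cup\Gamma(x)$. Let $R$ consist of all uncolored edges, together with every edge $xy$ that has the same color as another edge whose head is in $Z(x)$. By Claim~\ref{cl:ungr} and Lemma~\ref{lem:rule}, each vertex is the tail of at most
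$$
sg^k+N\ell+d(d+g)\le\Delta^{1-\gamma/5}
$$
edges of $R$.

\begin{claim}
After the edges of $R$ are uncolored, every color class satisfies~\eqref{eq:goal}.
\end{claim}

\begin{proofclaim}
Let $e=ab$ and $f=a'b'$ be distinct edges outside $R$ with the same color $c$. Then $b\notin Z(a')$ and $b'\notin Z(a)$.

Suppose that $b$ is adjacent to $a'$. Since $b\notin P(a')$, we have $a'\in P(b)$, and Lemma~\ref{lem:rule} gives $a'\notin X(e)$. As $c$ is suitable for $e$, it follows that $c\in Q(a')$. This is impossible, since $f$ is an edge of color $c$ at $a'$.

Suppose that $b$ is adjacent to $b'$, where by symmetry $b\in P(b')$. Since $X(f)\subseteq\Gamma(a')\subseteq Z(a')$, we have $b\notin X(f)$. As $c$ is suitable for $f$, it follows that $c\in Q(b)$. This is impossible, since $e$ is an edge of color $c$ at $b$.
\end{proofclaim}

By Lemma~\ref{lem:left}, the set $R$ can be colored with $O(\Delta^{1-\gamma/5}\ln\Delta)$ new colors. The total number of colors is at most $Nm+o(\Delta)\le(k+\varepsilon)\Delta$.
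\end{proof}

\section{Proof of Theorem~\ref{thm:lower}}\label{sec:lower}

The first example is explicit, and the second is a standard first-moment construction.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
$(A)$ Take a Steiner triple system on $n\ge7$ points; one exists whenever $n\equiv1,3\pmod6$. Its incidence graph $G$ is $3$-degenerate and has no $4$-cycle. It has maximum degree $\Delta=(n-1)/2$ and $n\Delta$ edges.

Let $M$ be a semistrong matching. Let $U$ be the set of points not covered by $M$, put $r=|U|$, and let $T$ be the set of covered points of degree at least $2$ in $G[V(M)]$. The triple matched to a point of $T$ has degree one in $G[V(M)]$, so its other two points lie in $U$. Two points determine a triple, and hence $|T|\le\binom r2$ and $|U\cup T|\le r^2$.

For any edge of $M$, the other two points of its triple lie in $U\cup T$. Therefore $n-r=|M|\le\binom{r^2}{2}$, which gives $n\le r^4$. So $|M|\le n-n^{1/4}$, and
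$$
\chiss{G}\ge\frac{n\Delta}{n-n^{1/4}}\ge\Delta+\frac{\Delta}{n}\,n^{1/4}\ge\Delta+\frac13\Delta^{1/4}.
$$

$(B)$ Let $D$ be a large integer, let $d=\lceil36\lambda\ln D\rceil\le D$, and let $n$ tend to infinity. Take disjoint sets $A$ and $B$ of sizes $dn$ and $Dn$, and join each pair in $A\times B$ independently with probability $1/n$. For $t=\lceil4n\ln D\rceil+1$, the expected number of induced matchings with $t$ edges is at most
$$
\binom{dDn^2}{t}n^{-t}\Big(1-\frac1n\Big)^{t(t-1)}\le\Big(\frac{\mathrm{e}\,dD}{D^4}\Big)^t=o(1).
$$

Delete the vertices of $A$ of degree more than $2D$ and the vertices of $B$ of degree more than $2d$. Then delete one vertex from each remaining $4$-cycle, and call the resulting induced subgraph $G$. By Chebyshev's inequality, an edge of the random graph is lost in the first step with probability at most $1/D+1/d$. The expected number of $4$-cycles is at most $d^2D^2$, independently of $n$. Thus the expected number of edges of $G$ is at least $\frac23dDn$. Since $G$ never has more than $2dDn$ edges, it has at least $\frac12dDn$ edges with probability at least $1/12$.

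Fix an outcome in which $G$ has at least $\frac12dDn$ edges and no induced matching with $t$ edges. Its maximum degree satisfies $D/2\le\Delta\le2D$, and its degeneracy is at most $2d\le80\lambda\ln\Delta$. In a semistrong matching $M$ of $G$, the edges whose end in $A$ has degree one in $G[V(M)]$ form an induced matching, and the same holds for $B$. Hence $|M|<2t\le9n\ln D$, and
$$
\chiss{G}\ge\frac{dD}{18\ln D}\ge2\lambda D\ge\lambda\Delta,
$$
as required.
\end{proof}

\section{Conclusion}\label{sec:con}

We made no attempt to optimize the constant in Theorem~\ref{thm:main}. For $k=2$, any order and its reverse can replace the $w!$ orders in the proof. Then~\eqref{eq:const}, with $N=2$, $s=3$, and $w=70$, gives $C<5\cdot10^9$ for planar graphs.

For a lower bound, join two nonadjacent vertices to all vertices of a cycle of length $\Delta\ge4$. By~\eqref{eq:bip}, the $2\Delta$ new edges need distinct colors. None of these colors can appear on the cycle, which needs at least three more. So $C\ge3$ is necessary for every $\Delta\ge4$, and Lin and Lin~\cite{LL2} gave a planar graph that needs $2\Delta+4$ colors.

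\begin{problem}
Does every planar graph of sufficiently large maximum degree $\Delta$ have a semistrong edge-coloring with $2\Delta+3$ colors?
\end{problem}

Corollary~\ref{cor:deg} gives $(d+o(1))\Delta$ colors for $d$-degenerate graphs when $d$ is fixed. At the other extreme, $d=\Delta$, the bound $d\Delta$ is the theorem of~\cite{LMS}. Our proofs do not cover the whole range in between.

\begin{problem}
Is $\chiss{G}\le(1+o(1))d\Delta$ for $d$-degenerate graphs $G$ of maximum degree $\Delta\to\infty$, uniformly in $d$?
\end{problem}

\begin{thebibliography}{99}

\bibitem{AS} N.~Alon and J.~H. Spencer. \emph{The Probabilistic Method}. Wiley, 4th edition, 2016.

\bibitem{BF} J.~Beck and T.~Fiala. ``Integer-making'' theorems. \emph{Discrete Appl. Math.}, 3:1--8, 1981.

\bibitem{FGST} R.~J. Faudree, A.~Gy\'{a}rf\'{a}s, R.~H. Schelp, and Zs.~Tuza. The strong chromatic index of graphs. \emph{Ars Combin.}, 29B:205--211, 1990.

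\bibitem{GH} A.~Gy\'{a}rf\'{a}s and A.~Hubenko. Semistrong edge coloring of graphs. \emph{J. Graph Theory}, 49:39--47, 2005.

\bibitem{GS} A.~Gy\'{a}rf\'{a}s and G.~N. S\'{a}rk\"{o}zy. ``Less'' strong chromatic indices and the $(7,4)$-conjecture. \emph{Studia Sci. Math. Hungar.}, 60, 2023.

\bibitem{HL} D.~He and W.~Lin. On $(s,t)$-relaxed strong edge-coloring of graphs. \emph{J. Comb. Optim.}, 33:609--625, 2017.

\bibitem{HOQRS} J.~van den Heuvel, P.~Ossona de Mendez, D.~Quiroz, R.~Rabinovich, and S.~Siebertz. On the generalised colouring numbers of graphs that exclude a fixed minor. \emph{European J. Combin.}, 66:129--144, 2017.

\bibitem{HKW} X.~Hu, J.~Kong, and Y.~Wang. Degeneracy bounds, stability, and a sharp gap for B-colorings. arXiv:2609.02845, 2026.

\bibitem{HKX} X.~Hu, J.~Kong, and Y.~Xue. B-colorings of planar graphs with $2\Delta+4$ colors. arXiv:2612.08750, 2026.

\bibitem{KY} H.~A. Kierstead and D.~Yang. Orderings on graphs and game coloring number. \emph{Order}, 20:255--264, 2003.

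\bibitem{LL1} Y.~Lin and W.~Lin. Semistrong edge coloring and $(0,1)$-relaxed strong edge coloring of graphs. arXiv:2310.12552, 2023.

\bibitem{LL2} Y.~Lin and W.~Lin. Semistrong edge colorings of planar graphs. arXiv preprint, 2024.

\bibitem{LYZ} R.~Luo, G.~Yu, and X.~Zhou. The Brualdi--Quinn conjecture on strong edge-coloring holds fractionally and asymptotically. arXiv:2611.10883, 2026.

\bibitem{LMS} B.~Lu\v{z}ar, M.~Mockov\v{c}iakov\'{a}, and R.~Sot\'{a}k. Revisiting semistrong edge-coloring of graphs. \emph{J. Graph Theory}, 105:612--632, 2024.

\bibitem{NO} J.~Ne\v{s}et\v{r}il and P.~Ossona de Mendez. \emph{Sparsity: Graphs, Structures, and Algorithms}. Springer, 2012.

\bibitem{Zhu} X.~Zhu. Colouring graphs with bounded generalized colouring number. \emph{Discrete Math.}, 309:5562--5568, 2009.

\end{thebibliography}

\end{document}
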